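\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\uC}{\underline{\mathbb{C}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[$\Q$-trivial Bott manifolds and quaternions]{Classification of $\Q$-trivial Bott manifolds via quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bott manifold is \emph{$\Q$-trivial} when it has the rational cohomology ring of $(\CP^1)^n$. Choi and Masuda proved that the diffeomorphism types of these manifolds correspond to the partitions of $n$, and that diffeomorphisms realize all isomorphisms between their integral cohomology rings. We derive both results from one normal form for the torus action on $(S^3)^n$ whose orbit space is the manifold. The normal form is reached by multiplying unit quaternions, and all the diffeomorphisms are given by formulas.
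\end{abstract}

\maketitle

\section{Introduction}

A \emph{Bott tower} \cite{GK} is built from a point in $n$ steps,
\begin{equation}\label{eqn:tower}
B_n\longrightarrow B_{n-1}\longrightarrow\dots\longrightarrow B_1\longrightarrow B_0=\{\text{a point}\},
\end{equation}
by taking for $B_j$ the projective bundle of a sum of two complex line bundles on $B_{j-1}$. The space $B_n$ is an \emph{$n$-stage Bott manifold}. The simplest example is $(\CP^1)^n$, and by \cite{MP} its integral cohomology ring singles it out among Bott manifolds up to diffeomorphism.

With rational coefficients one gets a larger class: $B_n$ is called \emph{$\Q$-trivial} if the graded rings $H^*(B_n;\Q)$ and $H^*((\CP^1)^n;\Q)$ are isomorphic. Choi and Masuda \cite{CM} showed that there is exactly one diffeomorphism type of such manifolds for each partition of $n$, that the integral cohomology ring determines the type, and that every isomorphism between these rings comes from a diffeomorphism. This paper gives a short proof of all these statements (Theorems~\ref{theo:class} and~\ref{theo:strong}). We write $B_n=X/T$, where $X=(S^3)^n$ and $T$ is the torus with character group $H^2(B_n)$, and show that the $T$-manifold $X$ can be read off from the cohomology ring (Proposition~\ref{prop:normal}). Equivariance then records the effect of our maps on cohomology, so this effect never has to be computed.

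The result belongs to the study of the \emph{cohomological rigidity problem} for toric manifolds \cite{MS}, to which counterexamples have recently been found \cite{FGIL}. For Bott manifolds, Choi, Hwang and Jang \cite{CHJ} proved that every cohomology ring isomorphism is realized by a diffeomorphism; their argument quotes the classification in \cite{CM} and realization theorems of Ishida \cite{Is1,Is2}. Pabiniak and Tolman \cite{PT} obtained a symplectic counterpart of \cite{CM} by toric degenerations. None of these theorems is used below.

Several ingredients are borrowed, although we prove them again. The description of the square zero classes and their grouping modulo $2$ are from \cite{CM}. The closest precedent for our maps is \cite[Section~3]{Is2}. There Ishida realizes the cohomology automorphisms of the Hirzebruch surface $\CP^2\#\overline{\CP^2}$ on $S^3\times S^3$, multiplying in $SU(2)$ by a matrix of squared coordinates. Up to conventions, this is the case $d=2$ of Lemma~\ref{lemm:symmetry}. Our use of other powers is an explicit form of the fact that a nowhere zero section of a sum of two line bundles yields one for any sum of their powers, and hence a trivial summand; compare \cite[Section~2]{FGIL}. What we add is that Ishida's map extends in one line to any number of factors, and that the resulting symmetry drives the classification as well as the realization of isomorphisms.

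Section~\ref{sect:Bott} sets up the $T$-manifold $X$ and a few equivariant maps between $3$-spheres. The normal form is established in Section~\ref{sect:normal}. We deduce the classification in Section~\ref{sect:class} and the realization theorem in Section~\ref{sect:strong}.

Cohomology has integer coefficients when none are indicated, and ring isomorphisms preserve degrees.

\section{Cohomology and torus bundles of Bott manifolds}\label{sect:Bott}

A complex line bundle is determined by its first Chern class $a$, and we denote it by $\gamma^a$. Tensoring with a line bundle does not affect a projectivization, so in \eqref{eqn:tower} we may take
\[
B_j=P(\gamma^{\alpha_j}\oplus\uC),\qquad \alpha_j\in H^2(B_{j-1}),
\]
with $\uC$ the trivial line bundle. Write $\gamma^{x_j}\subset\gamma^{\alpha_j}\oplus\uC$ for the tautological bundle on $B_j$. Pullbacks along the tower are suppressed from the notation. The projective bundle formula \cite{BH} says that $H^*(B_j)$ is a free $H^*(B_{j-1})$-module on $1$ and $x_j$, with
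\[
x_j^2=\alpha_jx_j.
\]
Hence the ring $H^*(B_n)$ is torsion free and is generated by the lattice $L=H^2(B_n)$, which has basis $x_1,\dots,x_n$. For $a,b\in L$ we write $a\equiv b$, and call $a$ and $b$ \emph{congruent}, if $a-b\in 2L$. Put
\[
y_j=2x_j-\alpha_j,\qquad
z_j=\begin{cases} y_j/2&\text{if $\alpha_j\equiv0$,}\\ y_j&\text{otherwise.}\end{cases}
\]
Then $y_j^2=\alpha_j^2$, and $z_1,\dots,z_n$ are linearly independent primitive elements of $L$.

\begin{lemma}[cf.\ {\cite[Sections 2 and 3]{CM}}]\label{lemm:square}
If $B_n$ is $\Q$-trivial, then the primitive elements of $L$ with square zero are $\pm z_1,\dots,\pm z_n$. Moreover, for each $j\ge2$ we have $\alpha_j=mz_i$ for some $m\in\Z$ and $i<j$.
\end{lemma}

\begin{proof}
Let $z\in L$ be nonzero with $z^2=0$, and write $z=cx_j+w$ with $c\ne0$ and $w\in H^2(B_{j-1})$. From
\[
0=z^2=c(c\alpha_j+2w)x_j+w^2
\]
we get $2w=-c\alpha_j$. Thus $2z=cy_j$, and $z$ is an integer multiple of $z_j$. By $\Q$-triviality $L$ contains $n$ linearly independent elements with square zero, so every index $j$ occurs in this way and every $z_j$ has square zero. This proves the first claim. It also gives $\alpha_j^2=y_j^2=0$, so the second claim follows by taking $z=\alpha_j\in H^2(B_{j-1})$, or $m=0$ if $\alpha_j=0$.
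\end{proof}

Let $T=\Hom(L,S^1)$, and write $t^a$ for the value of $t\in T$ at $a\in L$. A \emph{$T$-map} is a smooth equivariant map, and $\cong$ between $T$-manifolds means equivariant diffeomorphism. For $a\equiv b$, let $S(a,b)$ be the sphere of unit quaternions $q=u+v\bj$, where $u,v\in\C$, with the action
\[
t\cdot(u+v\bj)=t^{(a-b)/2}u+t^{(a+b)/2}v\bj.
\]
We call $(a-b)/2$ and $(a+b)/2$ its \emph{weights}. Since $\bj\zeta=\bar\zeta\bj$ for $\zeta\in\C$, the action has the classical two-sided form
\begin{equation}\label{eqn:twosided}
t\cdot q=s^a\,q\,s^{-b}\qquad\text{for any $s\in T$ with $s^2=t$.}
\end{equation}
In this notation the standard quotient construction (see for instance \cite[Section~2]{Is2}) reads as follows.

\begin{lemma}\label{lemm:quotient}
The $T$-manifold
\[
X=S(y_1,\alpha_1)\times\dots\times S(y_n,\alpha_n)
\]
is a principal $T$-bundle over $B_n$. For each $a\in L$, the bundle $\gamma^a$ is the quotient of $X\times\C$ by the action $t\cdot(p,\zeta)=(t\cdot p,t^{-a}\zeta)$.
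\end{lemma}

\begin{proof}
Take each $\gamma^a$ to be a tensor product of powers of the tautological bundles, with the Hermitian metrics induced successively by the inclusions $\gamma^{x_j}\subset\gamma^{\alpha_j}\oplus\uC$. The tuples $e=(e_1,\dots,e_n)$ of unit vectors $e_j\in\gamma^{x_j}$ over a common point of $B_n$ form a principal $T$-bundle, where $t$ multiplies $e_j$ by $t^{x_j}$. For $a=\sum c_ix_i$, the unit vector $e^a=\bigotimes e_i^{\otimes c_i}$ of $\gamma^a$ is then multiplied by $t^a$. So $(e,\zeta)\mapsto\zeta e^a$ presents $\gamma^a$ as a quotient of the stated kind.

It remains to identify this principal bundle with $X$. Given $e_1,\dots,e_{j-1}$ over a point of $B_{j-1}$, choosing a point of $B_j$ above it together with $e_j$ amounts to choosing a unit vector $e_j=(u_je^{\alpha_j},v_j)$ of $\gamma^{\alpha_j}\oplus\uC$. The coordinates $(u_j,v_j)$ therefore identify the total space with $(S^3)^n$. They have weights $x_j-\alpha_j$ and $x_j$, which are the weights of $S(y_j,\alpha_j)$.
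\end{proof}

For $u\in\C$ let $u^{[k]}$ mean $u^k$, $1$ or $\bar u^{|k|}$ according as the integer $k$ is positive, zero or negative. Define smooth maps $P_{k,l}\colon S^3\to S^3$ by
\[
P_{k,l}(u+v\bj)=\frac{u^{[k]}+v^{[l]}\bj}{|u^{[k]}+v^{[l]}\bj|}.
\]

\begin{lemma}\label{lemm:maps}
The following are $T$-maps:
\begin{enumerate}
\item multiplication $S(a,b)\times S(b,c)\to S(a,c)$ and inversion $S(a,b)\to S(b,a)$;
\item the maps $q\mapsto\bj q$ and $q\mapsto q\bj$ from $S(a,b)$ to $S(-a,b)$ and $S(a,-b)$ respectively;
\item $P_{2,2}\colon S(a,b)\to S(2a,2b)$ and $P_{k,l}\colon S(2a,0)\to S((l+k)a,(l-k)a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from \eqref{eqn:twosided}. For (3), note that $P_{k,l}$ multiplies the two weights by $k$ and $l$, and that both weights of $S(2a,0)$ equal $a$.
\end{proof}

\section{A normal form for $\Q$-trivial Bott manifolds}\label{sect:normal}

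We now break $X$ into standard pieces. For mutually congruent elements $a_1,\dots,a_d$ of $L$, put
\[
X(a_1,\dots,a_d)=S(2a_1,0)\times S(a_2,a_1)\times\dots\times S(a_d,a_1).
\]

\begin{example}\label{exam:H}
Following \cite{CM}, let $\cH_d$ be the $d$-stage Bott manifold with $\alpha_j=x_1$ for all $j\ge2$. Here $z_1=x_1$ and $z_j=2x_j-x_1$ for $j\ge2$. These classes have square zero and generate the $2^d$-dimensional algebra $H^*(\cH_d;\Q)$, so $\cH_d$ is $\Q$-trivial. By Lemma~\ref{lemm:quotient},
\[
\cH_d=X(x_1,\,2x_2-x_1,\,\dots,\,2x_d-x_1)/T.
\]
\end{example}

The special role of $a_1$ in the definition is only apparent.

\begin{lemma}\label{lemm:symmetry}
Up to equivariant diffeomorphism, $X(a_1,\dots,a_d)$ does not depend on the order or the signs of $a_1,\dots,a_d$.
\end{lemma}

\begin{proof}
Signs are changed by Lemma~\ref{lemm:maps}(2), and permuting $a_2,\dots,a_d$ only permutes factors. It remains to exchange $a_1$ and $a_2$. By Lemma~\ref{lemm:maps}(1) and (3),
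\begin{equation}\label{eqn:exchange}
(q_1,\dots,q_d)\longmapsto\big(P_{2,2}(q_2)\,q_1,\ q_2^{-1},\ q_3q_2^{-1},\ \dots,\ q_dq_2^{-1}\big)
\end{equation}
is a $T$-map from $X(a_1,\dots,a_d)$ to
\[
S(2a_2,0)\times S(a_1,a_2)\times S(a_3,a_2)\times\dots\times S(a_d,a_2),
\]
which is $X(a_2,a_1,a_3,\dots,a_d)$. It is a diffeomorphism, since from the image one recovers smoothly first $q_2$ and then the other $q_i$.
\end{proof}

We may therefore write $X(I)$ for the set $I=\{a_1,\dots,a_d\}$. For a $\Q$-trivial $B_n$, congruence divides $\{z_1,\dots,z_n\}$ into classes, which we call the \emph{blocks} of $B_n$.

\begin{proposition}\label{prop:normal}
If $B_n$ is $\Q$-trivial, then $X\cong\prod_I X(I)$, where $I$ runs over the blocks of $B_n$.
\end{proposition}

\begin{proof}
Let $X_j$ be the product of the first $j$ factors of $X$, with the action of the whole torus $T$. We show by induction that $X_j\cong\prod_I X(I)$, where $I$ runs over the congruence classes in $\{z_1,\dots,z_j\}$. For $j=1$ both sides are $S(2z_1,0)$.

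Let $j\ge2$. By Lemma~\ref{lemm:square}, $\alpha_j=(2k+\varepsilon)z_i$ with $i<j$, $k\in\Z$ and $\varepsilon\in\{0,1\}$. In the decomposition of $X_{j-1}$, use Lemma~\ref{lemm:symmetry} to list $z_i$ first in its class. Then $S(2z_i,0)$ is a factor. Projecting onto it and applying $P_{k,k+\varepsilon}$, we obtain a $T$-map $g\colon X_{j-1}\to S(\alpha_j,\varepsilon z_i)$. Hence $(p,q)\mapsto(p,\,q\,g(p))$ gives
\[
X_j=X_{j-1}\times S(y_j,\alpha_j)\ \cong\ X_{j-1}\times S(y_j,\varepsilon z_i).
\]

If $\varepsilon=1$, then $\alpha_j\equiv z_i\not\equiv0$, so $z_j=y_j\equiv z_i$. The last factor is $S(z_j,z_i)$, and it appends $z_j$ to the class of $z_i$.

If $\varepsilon=0$, then $z_j=x_j-\alpha_j/2$. Its coefficient of $x_j$ is odd, so it is congruent to none of $z_1,\dots,z_{j-1}$. The last factor is $S(2z_j,0)=X(z_j)$, as required for the new class $\{z_j\}$.
\end{proof}

\section{Diffeomorphism types of $\Q$-trivial Bott manifolds}\label{sect:class}

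The sizes of the blocks of a $\Q$-trivial $B_n$ form a partition $\lambda(B_n)$ of $n$. Conversely, given a partition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $n$, put
\[
\cH_\lambda=\cH_{\lambda_1}\times\dots\times\cH_{\lambda_m}.
\]
Stacking the towers of the factors makes $\cH_\lambda$ an $n$-stage Bott manifold. By Example~\ref{exam:H} it is $\Q$-trivial and each factor contributes one block, so $\lambda(\cH_\lambda)=\lambda$.

\begin{theorem}[Choi--Masuda]\label{theo:class}
Let $B_n$ and $B_n'$ be $\Q$-trivial Bott manifolds.
\begin{enumerate}
\item $B_n$ is diffeomorphic to $\cH_{\lambda(B_n)}$.
\item If the rings $H^*(B_n)$ and $H^*(B'_n)$ are isomorphic, then $\lambda(B_n)=\lambda(B_n')$.
\end{enumerate}
Thus $\lambda\mapsto\cH_\lambda$ is a bijection from the partitions of $n$ to the diffeomorphism types of $n$-stage $\Q$-trivial Bott manifolds, and the integral cohomology ring determines the type.
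\end{theorem}

\begin{proof}
(1) In each block $I$ let $z_r$ be the member with the least index. Put $w_r=z_r$, and $w_j=(z_j+z_r)/2$ for the other members $z_j$ of $I$. The two cases in the preceding proof show that $z_r=x_r-\alpha_r/2$ and that $z_j=2x_j-\alpha_j$ for the other members. So $w_j-x_j\in H^2(B_{j-1})$ for every $j$, and $w_1,\dots,w_n$ is a basis of $L$.

This basis splits $T$ into tori $T_I$, where the characters of $T_I$ are spanned by the $w_j$ with $z_j\in I$. The block $I$ consists of $w_r$ and the elements $2w_j-w_r$. Hence $T$ acts on $X(I)$ through $T_I$, and $X(I)/T_I=\cH_{|I|}$ by Example~\ref{exam:H}. Now take orbit spaces in Proposition~\ref{prop:normal}.

(2) By Lemma~\ref{lemm:square}, a ring isomorphism carries $z_1,\dots,z_n$ to the corresponding classes of $B_n'$ up to order and signs. It preserves congruence, and $-z\equiv z$. It therefore matches the blocks of $B_n$ with those of $B_n'$, up to the signs of their members.
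\end{proof}

\section{Cohomology isomorphisms of $\Q$-trivial Bott manifolds}\label{sect:strong}

Since the normal form is equivariant, it also realizes any prescribed isomorphism, and in particular any automorphism of $H^*(\cH_\lambda)$.

\begin{theorem}[Choi--Masuda]\label{theo:strong}
Let $B_n$ and $B_n'$ be $\Q$-trivial Bott manifolds. For every ring isomorphism $\varphi\colon H^*(B_n)\to H^*(B_n')$ there is a diffeomorphism $f\colon B_n'\to B_n$ with $f^*=\varphi$.
\end{theorem}

\begin{proof}
Identify $H^2(B_n')$ with $L$ by means of $\varphi$. Then Lemma~\ref{lemm:quotient} gives principal bundles $X\to B_n$ and $X'\to B_n'$ for the same torus $T$. As we have just seen, the two manifolds have the same blocks up to signs. By Proposition~\ref{prop:normal} and Lemma~\ref{lemm:symmetry} there is an equivariant diffeomorphism $F\colon X'\to X$, and it descends to a diffeomorphism $f\colon B_n'\to B_n$.

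For each $a\in L$, Lemma~\ref{lemm:quotient} shows that $F\times\mathrm{id}_{\C}$ descends to an isomorphism of line bundles $\gamma^{\varphi(a)}\to\gamma^a$ covering $f$. Hence $f^*a=\varphi(a)$. Since $L$ generates $H^*(B_n)$, we conclude that $f^*=\varphi$.
\end{proof}

\medskip
\noindent{\bf Concluding remark.}
In \cite{CM}, Theorem~\ref{theo:class} rests on the homotopy classification of rank two vector bundles over $\CP^1$ and $\cH_2$. Theorem~\ref{theo:strong} is then proved there by a separate argument: equivariant connected sums on $\CP^2\#\overline{\CP^2}$, three lemmas that construct and extend diffeomorphisms along the tower, and a second induction with three cases. Ishida's formulas \cite{Is2} replace the connected sums but leave the other steps in place. Above, the classification of bundles is replaced by the substitution $q\mapsto q\,g(p)$, and the separate argument is not needed, because the map \eqref{eqn:exchange} has already made the normal form symmetric.

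\begin{thebibliography}{99}

\bibitem{BH}
A.~Borel and F.~Hirzebruch, \emph{Characteristic classes and homogeneous spaces.~I}, Amer. J. Math. \textbf{80} (1958), 458--538.

\bibitem{CHJ}
S.~Choi, T.~Hwang and H.~Jang, \emph{Strong cohomological rigidity of Bott manifolds}, arXiv:2202.10920.

\bibitem{CM}
S.~Choi and M.~Masuda, \emph{Classification of $\Q$-trivial Bott manifolds}, J. Symplectic Geom. \textbf{10} (2012), no.~3, 447--461; arXiv:0912.5000.

\bibitem{FGIL}
X.~Fu, T.~Gong, S.~O.~Ivanov and Y.~Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{GK}
M.~Grossberg and Y.~Karshon, \emph{Bott towers, complete integrability, and the extended character of representations}, Duke Math. J. \textbf{76} (1994), no.~1, 23--58.

\bibitem{Is1}
H.~Ishida, \emph{Filtered cohomological rigidity of Bott towers}, Osaka J. Math. \textbf{49} (2012), no.~2, 515--522.

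\bibitem{Is2}
H.~Ishida, \emph{Strong cohomological rigidity of Hirzebruch surface bundles in Bott towers}, arXiv:2111.07299.

\bibitem{MP}
M.~Masuda and T.~E.~Panov, \emph{Semi-free circle actions, Bott towers, and quasitoric manifolds}, Mat. Sb. \textbf{199} (2008), no.~8, 95--122.

\bibitem{MS}
M.~Masuda and D.~Y.~Suh, \emph{Classification problems of toric manifolds via topology}, Toric topology, Contemp. Math., vol.~460, Amer. Math. Soc., Providence, RI, 2008, pp.~273--286.

\bibitem{PT}
M.~Pabiniak and S.~Tolman, \emph{Symplectic cohomological rigidity via toric degenerations}, arXiv:2002.12434.

\end{thebibliography}

\end{document}
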